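\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\bX}{{\check{\mathbb X}}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Frobenius slopes of $\theta$-connections and Airy connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

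\begin{abstract}
Fix a split simple group $G$ with Coxeter number $h$. Xu and Yi have equipped two families of rigid irregular $G$-connections, the $\theta$-connections and the Airy connections, with Frobenius structures. We study their Frobenius slopes. For a stable inner grading of order $m$ with $s_0=1$ and a prime $p>5m$, we show that the Newton point of the $\theta$-connection is constant and is given by the Kac coordinates; we also treat tame twists. For $p>5h$ we show that the Newton point of an Airy connection is bounded by $\rho/(h+1)$. The bound is attained at every point if $p\equiv1\pmod{h+1}$, and at no point otherwise. The proofs construct the Frobenius structure directly, by a Birkhoff factorization of Dwork's exponential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal}
Fix a prime $p$ and a root $\pi$ of $\pi^{p-1}=-p$. The Bessel and Airy equations of rank $n$ carry Frobenius structures whose traces are exponential sums. The $p$-adic valuations of the Frobenius eigenvalues, called the slopes, obey three rules.
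\begin{enumerate}
\item For Kloosterman sums the slopes are $0,1,\dots,n-1$ at every point \cite{Dw2,Sp,Wa}.
\item After twisting by multiplicative characters of order dividing $p-1$, the slopes are still constant, and are determined by the exponents at $0$ (see \cite{QX}).
\item For sums attached to a polynomial of degree $n+1$, the Newton polygon lies above the polygon with slopes $\frac1{n+1},\dots,\frac n{n+1}$. The two agree exactly when $p\equiv1\pmod{n+1}$ (see \cite{Ro,AS,Wa}).
\end{enumerate}

Both equations have analogues for a split simple adjoint group $G$ with Lie algebra $\fg$. Suppose that a cocharacter $\lambda$ defines a stable $\bZ/m\bZ$-grading of $\fg$ with Kac coordinate $s_0=1$. A stable vector $X=X_1+X_{1-m}\in\fg_1$ then gives the \emph{$\theta$-connection} of Yun and Chen \cite{Ch},
\[\nabla^X=\rd+\pi(X_1+tX_{1-m})\frac{\rd t}{t}.\]
When $m$ is the Coxeter number $h$, it is the connection of Frenkel and Gross \cite{FG}, and $\lambda$ is the half-sum $\rho$ of the positive coroots. The \emph{Airy connections} (see \cite{KS,JKY}) have the form $\rd+\pi(Z+tE)\rd t$, where $E$ is a lowest root vector. Frobenius structures were constructed by Xu and Zhu \cite{XZ} in the Frenkel--Gross case, and by Xu and Yi \cite{XY} for $\theta$-connections and Airy connections.

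Our purpose is to find the analogues of the three rules for every $G$. Assume that $p>5m$, with $m=h$ in the Airy case, and that the leading vector is stable modulo $p$. We prove the following.
\begin{enumerate}
\item The Newton point of $\nabla^X$ is conjugate to $-\lambda$ at every point of $\mathbb G_m$.
\item Add $\frac{\lambda-y}{m}\frac{\rd t}{t}$ to $\nabla^X$, where $y$ is an admissible exponent (Definition \ref{admissible}). The new connection has a Frobenius structure, with Newton point conjugate to $-y$ at every point. Here $s_0$ may be arbitrary.
\item The Newton point of an Airy connection is at most $\rho/(h+1)$. Equality holds at every point of $\mathbb A^1$ if $p\equiv1\pmod{h+1}$, and at no point otherwise.
\end{enumerate}

\subsection{}
Here is the argument for (1). Put $t=u^m$ and $v=\pi u$. Up to a gauge transformation and a rescaling of $X$, the connection becomes $\rd+(Xv-\lambda)\rd v/v$, in which $\pi$ no longer appears. The decomposition $\fg=\ker(\ad X)\oplus\operatorname{im}(\ad X)$ reduces it at $\infty$ to $\rd+X\rd v$. After pullback by Frobenius, the reducing series converges on a circle $|v|=r$ on which Dwork's exponential also converges. Along this circle we glue the Frobenius pullback to $\rd+X\rd v$.

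The gluing function is a perturbation of an integral loop built from the Artin--Hasse exponential. Stability of $X$ forces the reduction of that loop modulo $p$ into the big cell (Proposition \ref{bigcell}). Hence the glued bundle is trivial, and the glued connection turns out to be the one we started with. The positive Birkhoff factor gives the Frobenius matrix. This factor is integral and constant modulo $\pi$ on the disc $|t|\le1$, which determines the slopes.

Several ingredients come from earlier work. The homogeneous form of $\nabla^X$ and the use of the above decomposition are taken from \cite{FG,Ch}. The diagonalization and the factorization are $p$-adic versions of constructions in \cite{DS,SW}. Rigidity is used to produce Frobenius structures in \cite{Cr,EG}, for connections without irregular singularities.

\subsection{Relation with \cite{XZ,XY} and exponential sums}
The Frobenius structures of \cite{XZ,XY} come from the geometric Langlands correspondence. They give $p$-adic companions of the Kloosterman sheaves of \cite{HNY,Yu} and the Airy sheaves of \cite{JKY}. We show that the Newton point does not depend on the choice of Frobenius structure. Our results therefore apply to the Frobenius eigenvalues of these $\ell$-adic sheaves whenever both our hypotheses and those of \cite{XY} hold.

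For $m=h$, Xu and Zhu proved that the Newton point is $\rho$ generically, and everywhere for classical groups and $G_2$. They expected it to be $\rho$ everywhere in all types; for $p>5h$ this is a special case of (1). The cocharacter $\rho$ is also V.~Lafforgue's general upper bound for Hecke eigenvalues \cite{La}. For $m<h$ and for Airy connections the slopes turn out to be smaller than this bound, so a sharper estimate is needed. As far as we know, outside the cases that reduce to classical exponential sums, neither such an estimate nor the generic slopes were known for these connections.

We do not treat outer gradings or primes $p\le5m$. When $s_0=0$ the exponent $y=\lambda$ is not admissible, so the sheaves of \cite{Yu} with unipotent monodromy are not covered in that case.

\subsection{}
In \S\ref{gradings} we collect facts on stable gradings over the Witt vectors and on Newton points. Section \ref{loops} contains the factorization results for loops. In \S\ref{connections} we define the two families and find their normal form at $\infty$. The theorems are stated in \S\ref{main} and proved in \S\ref{proofs}. Examples are given in \S\ref{examples}.

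\section{Stable gradings over the Witt vectors}\label{gradings}

\subsection{Notation}
The group $G$ is split, simple and adjoint over $\bZ$. Fix a split maximal torus $T$, with Lie algebra $\ft$ and cocharacter lattice $\bX$, and a system of positive roots. Write $\fb^-$ for the negative Borel subalgebra and $U^-$ for the negative maximal unipotent subgroup. We regard elements of $G$ as matrices, through the adjoint representation in a Chevalley basis. For $\mu\in\bX$ we write $x^\mu$ for $\mu(x)$, and we identify $\ft(R)$ with $\bX\otimes R$.

Let $k=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and let $\sigma$ be the Frobenius of $W$. The Teichm\"uller lift of $a\in k$ is $[a]$. For an integer $d$, which will be $1$ or $h+1$, put
\[\varpi^{d(p-1)}=-p,\qquad \pi=\varpi^d,\qquad \mO=W[\varpi],\qquad K=\mO[1/p].\]
Extend $\sigma$ to $K$ by $\sigma(\varpi)=\varpi$. We normalize $\ord p=1$ and $|p|=p^{-1}$.

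\subsection{Stable vectors}\label{stable}
Fix $m\ge2$ and a dominant $\lambda\in\bX$ whose value on the highest root is $m-s_0$, with $s_0\ge0$. Let $\fg(j)$ be the $j$-th weight space of $\lambda$, and put $\fg_i=\bigoplus_{j\equiv i\bmod m}\fg(j)$. Every inner grading is conjugate to one of this form (see \cite{RLYG}). Note that $\fg_1=\fg(1)\oplus\fg(1-m)$. Throughout the paper we assume
\[p>5m.\]
Choose a primitive $m$-th root of unity $\zeta\in W$, and let $\theta$ be conjugation by $\zeta^\lambda$. The group $G^\theta$ is smooth over $W$. Its identity component $G_0$ is an open reductive subgroup containing $T$, with Lie algebra $\fg_0$.

\begin{definition}
A vector in $\fg_1(k)$ is \emph{stable} if it is $G(k)$-conjugate to an element of $\ft(k)$ on which no root vanishes, and its centralizer in $\fg_0(k)$ is zero. A vector in $\fg_1(W)$ is stable if its reduction is.
\end{definition}

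This is the usual criterion for stability in Vinberg's theory \cite[\S5.3]{RLYG}. Fix a stable $X\in\fg_1(W)$. By Hensel's lemma there is $g\in G(W)$ with $\Ad(g)X\in\ft(W)$. Put $S=g^{-1}Tg$ and $\fs=\operatorname{Lie}S$. Over $W$ we have
\begin{equation}\label{split}
\fg=\fs\oplus\fc,\qquad \fs=\ker(\ad X),\quad \fc=\operatorname{im}(\ad X),
\end{equation}
and $\ad X$ is invertible on $\fc$. Since $\theta X=\zeta X$, the automorphism $\theta$ preserves $S$. By stability $1-\theta$ is invertible on $\fs$, so $x\mapsto x\theta(x)^{-1}$ is an \'etale isogeny of $S$. In particular it is surjective on $S(W)$, and $S^\theta(W)=S^\theta(k)$.

Let $\psi=\Ad(g^{-1})\circ\sigma\circ\Ad(g)$, acting on $\fs(W)$. If $S$ is written as a product of copies of $\mathbb G_m$, then $\psi$ acts by $\sigma$ on each coordinate.

\begin{lemma}\label{w}
\begin{enumerate}
\item There is $w\in G(W)$ such that $w\zeta^{p\lambda}w^{-1}=\zeta^\lambda$ and $\Ad(w)\circ\sigma=\psi$ on $\fs(W)$. Consequently $\psi(\fs\cap\fg_i)\subset\fg_{pi}$.
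\item For each $b\in G^\theta(k)$ there is $x\in S^\theta(W)$ with $\bar xb\in G_0(k)$. The element $xw$ again satisfies (1).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $g\zeta^\lambda g^{-1}$ normalizes $T$. By the surjectivity just noted, multiplying $g$ on the left by $T(W)$ turns it into any prescribed lift of its image in the Weyl group. Choose a lift defined over $\bZ$, hence fixed by $\sigma$. Then $w=g^{-1}\sigma(g)$ has the required properties, because $\sigma(\zeta)=\zeta^p$.

(2) Lift $b$ to $\tilde b$ in the simply connected cover of $G$. The rule $b\mapsto\tilde b\,\theta(\tilde b)^{-1}$ is a homomorphism from $G^\theta(k)$ to the center of the cover. Its kernel lies in $G_0(k)$, since centralizers of semisimple elements in a simply connected group are connected \cite{St}. Its restriction to $S^\theta(k)$ is surjective, since $1-\theta$ is an isogeny of the preimage of $S$. This gives $x$. The last assertion holds because $x$ commutes with $\zeta^\lambda$ and acts trivially on $\fs$.
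\end{proof}

\begin{lemma}\label{weights}
Let $y\in\bX\otimes\bQ$ be killed by the roots of $G_0$, and suppose that its weights on $\fg_1$ are at most $1$. Then $|\alpha(y)|\le m-1$ for every root $\alpha$.
\end{lemma}
\begin{proof}
Work over $K$. The centralizer of $\fg_1$ in $\fg$ is a $T$-stable subspace of $\fs$. It contains no root vector, so it lies in $\ft\cap\fs\subset\fg_0\cap\fs=0$. Taking orthogonal complements for the Killing form gives $[\fg_1,\fg_i]=\fg_{i+1}$. So the weights of $y$ on $\fg_i$ are at most $i$ for $0\le i<m$. Apply this to $\alpha$ and $-\alpha$.
\end{proof}

\subsection{Newton points}
For $b\in G(K)$, the \emph{Newton point} of $b\sigma$ is the dominant element $\nu\in\bX\otimes\bQ$ with the following property \cite{Kt}: in each representation $V$, the slopes of $b\sigma$ with respect to $\ord$ are the numbers $\langle\chi,\nu\rangle$, for $\chi$ running through the weights of $V$. For $b\sigma^e$ we divide the slopes by $e$, so that $\nu$ is unchanged on passing to powers. We write $\nu\le\nu'$ if $\langle\chi,\nu\rangle\le\langle\chi,\nu'\rangle$ for all dominant $\chi$. The first part of the next lemma is Mazur's inequality (cf.\ \cite{Ka}).

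\begin{lemma}\label{newton}
Let $b\in G(\mO)$ and $\mu\in\bX$. Let $\nu$ be the Newton point of $b\varpi^\mu\sigma$, and let $\mu^+$ be the dominant conjugate of $\ord(\varpi)\mu$.
\begin{enumerate}
\item We have $\nu\le\mu^+$.
\item If the reduction $\bar b$ centralizes $\mu$, then $\nu=\mu^+$.
\item If $\mu$ is regular and $\bar b\in N_G(T)(k)\setminus T(k)$, then $\nu\ne\mu^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a $G$-stable lattice in the irreducible representation of lowest weight $-\chi$. Let $j$ be the least weight of $\mu$ on $V$, and $\operatorname{pr}$ the projection to that weight space. The smallest slope on $V$ is $-\langle\chi,\nu\rangle$, and $j\ord\varpi=-\langle\chi,\mu^+\rangle$. The operator $\varpi^{-j}b\varpi^\mu\sigma$ preserves $V\otimes\mO$, which gives (1). It has a slope equal to $0$ if and only if its reduction $\bar b\circ\operatorname{pr}\circ\sigma$ is not nilpotent.

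In case (2) the reduction is bijective on the image of $\operatorname{pr}$, for every $\chi$. In case (3) take $\chi$ regular. The image of $\operatorname{pr}$ is an extremal weight line, and $\bar b$ moves it to a different one. So the reduction has square zero.
\end{proof}

\section{Factorization of equivariant loops}\label{loops}

\subsection{}
Let $v$ be a coordinate and $\delta=v\partial_v$. We describe a connection $\rd+B\,\rd v/v$ by its matrix $B$. Loops act on matrices by
\[g\cdot B=\Ad(g)B-\delta(g)g^{-1}.\]
A function $f$ with values in $G$ or $\fg$ is \emph{equivariant} if $f(\zeta v)=\theta(f(v))$. A loop $g$ is equivariant exactly when $v^{-\lambda}gv^\lambda$ is a function of $s=v^m$.

We use two standard facts; see \cite{Fa}, and also \cite[\S1]{HNY} for the first.
\begin{enumerate}
\item[(a)] Let $I^+\subset G(k[[s]])$ and $I^-\subset G(k[s^{-1}])$ be the preimages of the positive and the negative Borel subgroup. Then $G(k((s)))$ is the union of the sets $I^-s^\mu nI^+$, with $\mu\in\bX$ and $n\in N_G(T)(k)$.
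\item[(b)] The products $a_-a_+$, with $a_-\in G(R[v^{-1}])$, $a_-(\infty)=1$ and $a_+\in G(R[[v]])$, form an open subfunctor of $R\mapsto G(R((v)))$, called the \emph{big cell}. The two factors are unique.
\end{enumerate}
By (b), a loop over $\mO$ lies in the big cell as soon as its reduction does. By uniqueness, the factors of an equivariant loop are equivariant.

\begin{prop}\label{bigcell}
Let $X\in\fg_1(k)$ be stable, and let $\mu\in\ft(k)$ be fixed by $G_0$. Suppose that $g\in G(k((v)))$ is equivariant and
\[g^{-1}\cdot(Xv)\in\mu+v\,\fg(k[[v]]).\]
Then $g$ lies in the big cell.
\end{prop}
\begin{proof}
We have $0\le\alpha(\lambda)\le m$ for positive roots $\alpha$. By the Iwahori factorization, the elements of $v^\lambda I^+v^{-\lambda}$ lie in $G(k[[v]])$ and have value in $G_0(k)$ at $0$. Likewise those of $v^\lambda I^-v^{-\lambda}$ lie in $G(k[v^{-1}])$ and have value in $G_0(k)$ at $\infty$. Fact (a) gives $g=g_-v^\tau ng_+$, with $g_\pm$ in these two groups, $\tau\in\bX$ and $n\in N_G(T)(k)$. It suffices to show that $\tau=0$.

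Put $C=(ng_+)\cdot(g^{-1}\cdot(Xv))$. Since $g_+(0)$ fixes $\mu$, we have $C\in\ft(k)+v\,\fg(k[[v]])$. Moreover
\[g_-^{-1}\cdot(Xv)=\Ad(v^\tau)C-\tau.\]
The coefficient of $v$ on the left is $X'=\Ad(g_-(\infty))^{-1}X$. The $\alpha$-component on the right is divisible by $v^{\alpha(\tau)+1}$. So $X'$ has no component along roots with $\alpha(\tau)>0$, and the limit $X''=\lim_{x\to\infty}\Ad(x^\tau)X'$ exists in $\fg_1(k)$.

The polynomial $\Delta(\xi)=\det((\ad\xi)^m|_{\fg_0})$ on $\fg_1$ is $G_0$-invariant. It is nonzero at $X$, because $\ad X$ is semisimple and injective on $\fg_0$. Hence $\Delta(X'')\ne0$. If $\tau\ne0$, the primitive cocharacter in its direction gives a nonzero element of $\ft(k)\subset\fg_0(k)$ commuting with $X''$. This contradicts $\Delta(X'')\neq0$.
\end{proof}

\subsection{}
Fix $0<r<1$. Let $\mA$ be the ring of Laurent series in $v$ over $K$ that converge on $|v|=r$. Its norm $\|\sum a_jv^j\|=\max|a_j|r^j$ is multiplicative. The norm of a matrix is the largest norm of an entry. Let $\mA_+$ and $\mA_-$ be the subrings of power series in $v$ and in $v^{-1}$.

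\begin{lemma}\label{small}
Let $g\in G(\mA)$ be equivariant, with $\|g-1\|<1$. Then $g=g_-g_+$, where $g_\pm\in G(\mA_\pm)$ are equivariant, $g_-(\infty)=1$ and $\|g_\pm-1\|\le\|g-1\|$.
\end{lemma}
\begin{proof}
Write $g=1+e$, and let $\operatorname{pr}_-$ be the projection to strictly negative powers of $v$. The contraction $x\mapsto-\operatorname{pr}_-(e+xe)$ has a fixed point $x$, and $\|x\|\le\|e\|$. The matrices $g_-=(1+x)^{-1}$ and $g_+=(1+x)g$ give a factorization in $\mathrm{GL}(\fg)$ with the stated bounds. It is unique because $\mA_+\cap\mA_-=K$, so the factors are equivariant.

Let $\beta\in\operatorname{Hom}(\wedge^2\fg,\fg)$ be the bracket. The tensor $g_-^{-1}\beta=g_+\beta$ has entries in $\mA_+\cap\mA_-$, so it equals its value $\beta$ at $\infty$. Thus $g_-$ is an automorphism of $\fg\otimes\mA_-$. Since $\mA_-$ is a domain and $g_-(\infty)=1$, it lies in the identity component $G$ of $\operatorname{Aut}(\fg_K)$. Then so does $g_+$.
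\end{proof}

\section{$\theta$-connections and Airy connections}\label{connections}

\subsection{Frobenius structures}
Let $R^\dagger$ be the ring of Laurent series in $t$ over $K$ that converge on some annulus $c^{-1}\le|t|\le c$ with $c>1$. Let $\varphi$ be its $\sigma$-linear endomorphism with $\varphi(t)=t^p$. The pullback by $\varphi$ of a connection with matrix $B$ has matrix $\varphi^*B=p\,\varphi(B)$.

A \emph{Frobenius structure of level $e\ge1$} is an element $A\in G(R^\dagger)$ with $A\cdot(\varphi^e)^*B=B$. For a connection on $\mathbb A^1$ we require $A$ to be a power series. For $a\in k^\times$, or $a\in k$ in the case of $\mathbb A^1$, we write $\nu_a$ for the Newton point of $A([a])\sigma^e$.

\subsection{The two families}
\begin{definition}\label{admissible}
An element $y\in\bX\otimes\bQ$ is \emph{admissible} if it is killed by the roots of $G_0$, its weights on $\fg_1$ are at most $1$, and $(p-1)(\lambda-y)\in m\bX$.
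\end{definition}
For a stable $X=X_1+X_{1-m}\in\fg_1(W)$, with $X_j\in\fg(j)$, and an admissible $y$, put
\begin{equation}\label{theta}
\nabla^{X,y}=\rd+\Big(\frac{\lambda-y}{m}+\pi(X_1+tX_{1-m})\Big)\frac{\rd t}{t}.
\end{equation}
If $s_0=1$, then $y=\lambda$ is admissible and $\nabla^{X,\lambda}=\nabla^X$.

For the second family take $m=h$ and $\lambda=\rho$, so that $G_0=T$. Write the stable vector as $X=N+E$, with $N\in\fg(1)$ and $E\in\fg(1-h)$. By stability, all simple root components of $N$ are units. For any $Z\in N+\fb^-(W)$ put
\begin{equation}\label{airy}
\operatorname{Ai}^{Z,E}=\rd+\pi(Z+tE)\,\rd t.
\end{equation}
The normalization in \cite{XZ,XY} differs from ours by the sign of $\pi$ and a constant gauge transformation.

\subsection{The homogeneous form}\label{homogeneous}
We set $d=1$ in the case (\ref{theta}), which we call the $\theta$-case. In the Airy case (\ref{airy}) we set $d=h+1$ and $y=\rho$. In both cases $d\equiv1\pmod m$ and $d<p$. Put
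\[t=u^m,\qquad v=\varpi u,\qquad s=v^m,\qquad \varphi(u)=u^p.\]
Pull the connection back to the $u$-line and apply the gauge transformation $u^\lambda$. From here to the end of \S\ref{proofs} we absorb the unit $m$ into $X$ and $Z$. The matrix becomes
\begin{equation}\label{B}
B=\pi\sum_{i=1}^dY_iu^i-y=\sum_{i=1}^d\varpi^{d-i}Y_iv^i-y,\qquad Y_i\in\fg_i(W),\quad Y_d=X.
\end{equation}
In the Airy case, $Y_i$ for $i\le h$ is the component of $Z$ in $\fg(i-h)$. The matrix $B$ is equivariant.

\subsection{Normal form at $\infty$}
\begin{lemma}\label{normal}
There is a unique pair $(\Gamma,Q)$ with $\Gamma\in G(K[[v^{-1}]])$, $\Gamma(\infty)=1$, $Q\in\fs(K[v])$ and $\Gamma\cdot B=Q$. Both $\Gamma$ and $Q$ are equivariant, and
\[Q=\pi\sum_{i=1}^d iP_iu^i,\qquad \Gamma=\exp\Big(-\sum_{j\ge1}\frac{h_j}{j}v^{-j}\Big)\Gamma_1.\]
Here $P_i\in\fs(W)\cap\fg_i$, $dP_d=X$, $h_j\in\fs(\mO)$ and $\Gamma_1\in G(\mO[[v^{-1}]])$.
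\end{lemma}
\begin{proof}
For $\xi\in\fg(W)$ and $j\ge1$, smoothness of $G$ gives an element of $G(W[[u^{-1}]])$ congruent to $1+\xi u^{-j}$ modulo $u^{-j-1}$. Conjugating a series with leading term $Xu^d$ by it adds $[\xi,X]$ to the coefficient of $u^{d-j}$ and leaves the higher coefficients alone. By (\ref{split}) and induction on $j$, some $\Gamma_0\in G(W[[u^{-1}]])$ with $\Gamma_0(\infty)=1$ conjugates $\sum Y_iu^i$ into $\fs(W((u^{-1})))$. Since $u^{-1}=\varpi v^{-1}$, we get $\Gamma_0\cdot B\in Q+\fg(\mO[[v^{-1}]])$, where $Q=\pi\sum iP_iu^i$, $P_i\in\fs(W)$ and $dP_d=X$.

Repeat the procedure over $\mO$ with gauge transformations $1+\xi v^{-j}+\cdots$ for $j\ge d$. The derivative term has degree $-j<d-j$, so it does not interfere. We obtain $\Gamma_1$ with $\Gamma_1\cdot B=Q+\sum_{j\ge0}h_jv^{-j}$ and $h_j\in\fs(\mO)$. The displayed $\Gamma$ then takes $B$ to $Q+h_0$.

For uniqueness, let $\gamma$ carry one polynomial normal form to another, with $\gamma(\infty)=1$. Write $\gamma=\exp(\xi')\exp(\xi)$, where $\xi'$ and $\xi$ are series in $v^{-1}$ without constant term, with values in $\fc$ and $\fs$. A nonzero leading term $\xi'_jv^{-j}$ would create the nonzero $\fc$-component $[\xi'_j,X]v^{d-j}$. So $\xi'=0$. Then $\delta\xi$ is a polynomial in $v$, so $\xi=0$.

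Uniqueness implies equivariance. Hence $P_i\in\fg_i$ and $h_0\in\fs\cap\fg_0=0$.
\end{proof}

\section{Main results}\label{main}
Recall that $p>5m$, and that stability refers to the reduction modulo $p$.

\begin{theorem}\label{thm1}
Let $X\in\fg_1(W)$ be stable and let $y$ be admissible. Then $\nabla^{X,y}$ has a Frobenius structure of level $1$. For every Frobenius structure and every $a\in k^\times$, the Newton point $\nu_a$ is the dominant conjugate of $-y$. In particular, if $s_0=1$, the Newton point of $\nabla^X$ is conjugate to $-\lambda$ at every point.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p>5h$, let $N+E$ be stable, and let $Z\in N+\fb^-(W)$. Then $\operatorname{Ai}^{Z,E}$ has a Frobenius structure of level $1$. For every Frobenius structure and every $a\in k$ we have
\[\nu_a\le\frac{\rho}{h+1},\]
with equality if and only if $p\equiv1\pmod{h+1}$.
\end{theorem}

\begin{remark}
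Suppose that the Frobenius structure has level $e$ and is defined over $\bQ_q(\pi)$, where $q$ is a power of $p^e$. For $a\in\mathbb F_q$ it gives a linear Frobenius element of $G(K)$, whose eigenvalues in a representation have valuations $\langle\chi,\nu_a\rangle\ord q$. If $\nu_a$ is regular, this element is regular semisimple. Its trace in each irreducible representation is then nonzero, since exactly one eigenvalue has least valuation. This applies at every point to Airy connections with $p\equiv1\pmod{h+1}$.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{}
The main step, common to the two cases, is Proposition \ref{glue}. We begin with the data that enter it.

\subsubsection{The modification at $0$}
In the $\theta$-case put $n=1$. In the Airy case choose $n\in N_G(T)(\bZ)$ with
\[p\rho\equiv n(\rho)\pmod{d\bX}.\]
To see that $n$ exists, note that no root is integral on $p\rho/d$. So the extended affine Weyl group moves $p\rho/d$ into the open fundamental alcove. The affine simple roots take values $c_i/d$ there, with integers $c_i\ge1$. If $b_i$ are the labels of the affine diagram, then $\sum b_ic_i=h+1$ and $\sum b_i=h$. Hence $c_i=2$ at one node with label $1$, and $c_i=1$ elsewhere. The stabilizer of the alcove moves this node to the affine node, and the point becomes $\rho/d$.

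If $p\equiv1\pmod d$ we take $n=1$. Otherwise $n\notin T$, as one sees by evaluating a simple root.

In both cases put $\eta=py-n(y)$ and $M=(p+1)(m-1)$. We have:
\begin{enumerate}
\item[(i)] $\eta\in d\bX$, $\ \eta\equiv p\lambda-n(\lambda)\pmod{m\bX}$, and $G_0$ centralizes $y$ and $n^{-1}(\eta)$;
\item[(ii)] $|\alpha(\eta)|\le M$ for all roots $\alpha$;
\item[(iii)] $\alpha(\eta)<pi$ whenever $Y_i$ has a nonzero $\alpha$-component.
\end{enumerate}
In the $\theta$-case these follow from admissibility and Lemma \ref{weights}. In the Airy case (i) and (ii) are clear. For (iii), such a root has $\alpha(\rho)\le i-h$, so $\alpha(\eta)\le p(i-h)+h-1$.

By (i) and Lemma \ref{w}, the loop $wv^\eta n$ is equivariant. By (iii),
\begin{equation}\label{C}
C:=(v^\eta n)^{-1}\cdot\varphi^*B\ \in\ -y+v\,\fg(K[v]).
\end{equation}

\subsubsection{The circle}
Define $r$ and $\epsilon$ by
\[r^d=p^{-2/(p-1)^2},\qquad \epsilon=\|\varphi(v^{-1})\|=p^{-1/d}r^{-p}.\]
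Since $p\ge11$, $p-1\ge5m$ and $d\le m+1$, we have
\begin{equation}\label{ineq}
|\varpi|<r<1,\qquad \epsilon<|\pi|,\qquad \epsilon\,r^{-2M}<r^{2(m-1)}.
\end{equation}
Indeed, the second inequality says that $1-2p/(p-1)^2>d/(p-1)$; the left side is at least $0.78$ and the right side is at most $0.3$. The third says that $2p+4(m-1)(p+2)<(p-1)^2$, which follows from $m-1\le(p-6)/5$.

As $\epsilon<|\pi|$, we have $\epsilon^j/|j|\le\epsilon$ for all $j\geq1$, and the exponential converges on matrices of norm at most $\epsilon$. The formula in Lemma \ref{normal} therefore gives
\begin{equation}\label{Gamma}
\varphi(\Gamma)\in G(\mA_-),\qquad\|\varphi(\Gamma)-1\|\le\epsilon.
\end{equation}
The loop $w\varphi(\Gamma)w^{-1}$ is equivariant by Lemma \ref{w}.

\subsubsection{Two exponentials}
For $P\in\fs(W)$ define elements of $S(K[[z]])$ by
\[\Theta_P(z)=\exp\Big(Pz+\psi(P)\frac{z^p}{p}\Big),\qquad
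\mE_P(z)=\exp\Big(\sum_{j\ge0}\psi^j(P)\frac{z^{p^j}}{p^j}\Big).\]
Expand each coordinate of $P$ as $\sum p^l[x_l]$. The corresponding coordinate of $\mE_P$ is a convergent product of powers of Artin--Hasse series, so $\mE_P\in S(W[[z]])$. Similarly, the coordinates of $\Theta_P(\pi z)$ are products of powers of Dwork's series $\exp(\pi(x-x^p))$ at $x=[x_l]z$. The $j$-th coefficient of Dwork's series has valuation at least $j(p-1)/p^2$ \cite[\S4]{Dw1}. Since
\[\frac2{(p-1)^2}>\frac1{p-1}-\frac{p-1}{p^2},\]
the series $\Theta_P$ converges on $|z|\le r^d$, and $|\Theta_P-1|<1$ there. Put
\[\Theta=\prod_{i=1}^d\Theta_{P_i}(\pi u^i),\qquad \mE=\prod_{i=1}^d\mE_{P_i}(\pi u^i).\]
Both loops are equivariant. Because $\pi u^i=\varpi^{d-i}v^i$, we have $\Theta\in S(\mA_+)$ and $\|\Theta^{\pm1}\|=1$. For the same reason $\mE\in S(\mO[[v]])$ and $\mE\equiv\mE_{P_d}(v^d)\pmod\varpi$.

Differentiation gives $\delta(\Theta)\Theta^{-1}=Q-\Ad(w)\varphi^*Q$. Also $\varphi(\Gamma)\cdot\varphi^*B=\varphi^*Q$. So the equivariant loop
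\begin{equation}\label{L}
L=\Theta^{-1}\,w\,\varphi(\Gamma)\,v^\eta n\in G(\mA)\qquad\text{satisfies}\qquad L\cdot C=Q.
\end{equation}

\subsubsection{Gluing}
Put $\kappa=0$ in the $\theta$-case and $\kappa=\rho$ in the Airy case.

\begin{prop}\label{glue}
For a suitable choice of $w$ we have $L=L_-L_+$, where $L_\pm\in G(\mA_\pm)$ are equivariant, $L_-(\infty)=1$, and the following hold.
\begin{enumerate}
\item The loop $\Phi=v^{-\kappa}L_+v^\kappa$ lies in $G(\mA_+)$. Its value at any $v\in\varpi\mO$ lies in $G(\mO)$ and reduces into $G_0(k)$.
\item The matrix $B'=L_+\cdot C=L_-^{-1}\cdot Q$ lies in $\fg(\mO[v])$. It has leading term $Xv^d$ and constant term $-y$, and $B'\equiv Xv^d-y\pmod\varpi$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the integral loop.} Let $L_0=\mE^{-1}wv^\eta n\in G(\mO((v)))$. Put $z=v^d$. By (i), $L_0$ is congruent modulo $\varpi$ to
\[\ell=\mE_{P_d}(z)^{-1}\,w\,z^{\eta/d}\,n\in G(W((z))).\]
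This is an equivariant loop in $z$, as $d\equiv1\pmod m$. For the gauge action in the variable $z$ we compute
\[\ell^{-1}\cdot(P_dz)=n^{-1}(\eta/d)-\Ad(n^{-1}z^{-\eta/d}w^{-1})\sum_{j\ge1}\psi^j(P_d)z^{p^j}.\]
The term $j=1$ is divisible by $z$, by (iii) and the equality $\Ad(w^{-1})\psi(P_d)=\sigma(X)/d$. The other terms are divisible by $z$ by (ii), since $M<p^2$. By Proposition \ref{bigcell}, the reduction of $\ell$ lies in the big cell. Therefore
\[L_0=a_-a_+,\qquad a_-\in G(\mO[v^{-1}]),\quad a_-(\infty)=1,\quad a_+\in G(\mO[[v]]).\]
By uniqueness the factors are equivariant, and their reductions are series in $v^d$. Replacing $w$ by $xw$, with $x\in S^\theta(W)$, replaces $a_+$ by $xa_+$. By Lemma \ref{w}(2) we may thus assume that $a_+(0)\in G_0(\mO)$.

The entries of $a_-=L_0a_+^{-1}$ and of $a_-^{-1}=a_+L_0^{-1}$ lie in $v^{-M}\mO[[v]]$, by (ii). Hence $\|a_-^{\pm1}\|\le r^{-M}$.

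\emph{Step 2: the perturbation.} Put
\[D=\Theta^{-1}w\varphi(\Gamma)w^{-1}\Theta,\qquad H=(wv^\eta n)^{-1}\,\mE\Theta^{-1}\,(wv^\eta n).\]
Then $L=DL_0H$. By (\ref{ineq}) and (\ref{Gamma}), we have $\|a_-^{-1}Da_--1\|<r^{2(m-1)}$. Lemma \ref{small} gives $a_-^{-1}Da_-=e_-e_+$, with $\|e_\pm-1\|<r^{2(m-1)}$. We set
\[L_-=a_-e_-,\qquad L_+=e_+a_+H.\]

We check that $H$ and $v^{-\kappa}Hv^\kappa$ lie in $G(\mA_+)$ and are congruent to $1$ on $|u|\le1$. Both converge for $0<|v|\le r$. Each is the exponential of a sum of terms
\[\xi\,v^{-l}\,(\pi u^i)^{p^j}p^{-j},\qquad \xi\in\fg(W),\quad i\geq1,\quad j\ge2,\quad |l|\le(p+2)(m-1).\]
Since $l<p^2$, these terms vanish at $v=0$. On $|u|\le1$ their valuation is at least
\[\frac{p^j}{p-1}-j-\frac{(p+2)(m-1)}{p-1}>p-1-\frac{p+2}5>1.\]
This proves the claim, and shows that $H(0)=1$. Next, $e_+(0)$ lies in $G^\theta(\mO)$ and reduces to $1$, so it lies in $G_0(\mO)$. Therefore $L_+(0)\in G_0(\mO)$.

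\emph{Step 3: proof of (1).} If $\kappa=0$, the value of $L_+$ at $v\in\varpi\mO$ is congruent to $a_+(0)$, and we are done.

Suppose that $\kappa=\rho$. An equivariant $g\in G(K[[v]])$ with $g(0)\in T$ has the form $g(0)\exp(\sum_{j\ge1}\xi_jv^j)$, with $\xi_j\in\fg_j$. The weights of $\rho$ on $\fg_j$ are at most $j$, so $v^{-\rho}gv^\rho$ has no pole. This applies to $e_+$ and to $a_+$.

For $e_+$ we have $\|v^{-\rho}e_+v^\rho-1\|\le r^{-2(h-1)}\|e_+-1\|<1$, so its conjugate is congruent to $1$ on the disc. For $a_+$ we get $v^{-\rho}a_+v^\rho\in G(\mO[[v]])$. The reduction of $a_+(0)^{-1}a_+$ is congruent to $1$ modulo $v^d$, and $d>h-1$. Writing it as a product of torus and root elements, we see that its conjugate by $v^{-\rho}$ has value $1$ at $v=0$. So the value of $\Phi$ at $v\in\varpi\mO$ is again congruent to $a_+(0)$.

\emph{Step 4: proof of (2).} The two expressions for $B'$ agree by (\ref{L}). By (\ref{C}), the first is a power series in $v$ with constant term $-\Ad(L_+(0))y=-y$. The second has degree $d$ and leading term $Xv^d$. So $B'$ is a polynomial.

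Since $r<1$ and $\|e_--1\|<1$, all coefficients of $e_--1$ lie in $\varpi\mO$. Thus $B'$ is integral, with reduction $\bar a_-^{-1}\cdot(Xv^d)$. This reduction is a series in $v^d$, so it equals $Xv^d-y$.
\end{proof}

We now prove the two theorems for one particular Frobenius structure. In \S\ref{independence} we show that all others have the same Newton points.

\subsection{Proof of Theorem \ref{thm1}}
Here $d=1$, so Proposition \ref{glue}(2) says that $B'=B$. Hence
\[A=L_+v^{-\eta}\qquad\text{satisfies}\qquad A\cdot\varphi^*B=B.\]
It converges for $0<|u|\le r/|\pi|$, and $r/|\pi|>1$. By (i), $A(\zeta u)=\zeta^\lambda A(u)\zeta^{-p\lambda}$. So $u^{-\lambda}Au^{p\lambda}$ is a function of $t$, and it is a Frobenius structure on $\nabla^{X,y}$.

Let $a=x^m$ with $x\in k^\times$. The value of this Frobenius structure at $[a]$ is $\sigma$-conjugate to
\[A|_{u=[x]}=\big(L_+|_{v=\pi[x]}\,[x]^{-\eta}\big)\,\pi^{-\eta}.\]
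By Proposition \ref{glue}(1), the first factor lies in $G(\mO)$ and reduces into $G_0(k)$, which centralizes $\eta$. By Lemma \ref{newton}(2), $\nu_a$ is the dominant conjugate of $-\eta/(p-1)=-y$.

\subsection{Proof of Theorem \ref{thm2}}
Now $B'$ need not equal $B$, and we first compare the two. By (\ref{B}),
\[v^{-\rho}\cdot B=s(Z_0+sE),\qquad Z_0\in N+\varpi\,\fb^-(\mO).\]
The loop $\Phi$ is a power series in $s$. Since $v^{-\rho}(v^\eta n)^{-1}=n^{-1}v^{-p\rho}$, the matrix $v^{-\rho}\cdot C$ is a constant conjugate of $\varphi^*(v^{-\rho}\cdot B)$, so it is divisible by $s$. Hence $v^{-\rho}\cdot B'=\Phi\cdot(v^{-\rho}\cdot C)$ is divisible by $s$ as well. Together with equivariance and Proposition \ref{glue}(2), this gives
\[v^{-\rho}\cdot B'=s(Z'+sE),\qquad Z'\in N+\varpi\,\fb^-(\mO).\]

\begin{lemma}
There is $b\in U^-(\mO)$ with $b\equiv1\pmod\varpi$ and $\Ad(b)Z'=Z_0$.
\end{lemma}
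\begin{proof}
The formal loop $\gamma=\Gamma^{-1}L_-\in G(K[[v^{-1}]])$ takes $B'$ to $B$. So $B+\rho$ and $\Ad(\gamma)(B'+\rho)$ differ by a series of degree at most $0$ in $v$. Let $f$ be a homogeneous invariant polynomial on $\fg$ of degree $l\le h$. Then
\[f(B+\rho)-f(B'+\rho)=v^{hl}\big(f(Z_0+sE)-f(Z'+sE)\big)\]
has degree at most $(h+1)(l-1)<hl$ in $v$. It must vanish, so $f(Z_0)=f(Z')$. Such $f$ generate the invariants. By Kostant's theorem \cite[\S1.2]{Ko}, two elements of $N+\fb^-$ with the same invariants are conjugate by a unique element of $U^-$. This gives $b\in U^-(K)$.

Write $b=\exp(\xi_1+\dots+\xi_{h-1})$ with $\xi_j\in\fg(-j)$. Suppose that $\xi_i\in\varpi\fg(\mO)$ for $i<j$. As $p>h$, the component of $\Ad(b)Z'=Z_0$ in $\fg(1-j)$ shows that $[\xi_j,N]\in\varpi\fg(\mO)$. Now $\ad N$ is injective on $\fg(-j)\otimes k$. Indeed, an element of the kernel also commutes with the lowest root vector $E$, so it is an $\ad$-nilpotent element of $\fs(k)$, and hence zero. Thus $\xi_j\in\varpi\fg(\mO)$, and the lemma follows by induction.
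\end{proof}

Since $b$ fixes $E$, it takes $v^{-\rho}\cdot B'$ to $v^{-\rho}\cdot B$. Using $\varphi(v)=\varpi^{1-p}v^p$, we find that
\[b\,v^{-\rho}L_+(v^\eta n)^{-1}\varphi(v)^\rho=b\,\Phi\,n^{-1}\,\varpi^{(1-p)\rho}\]
carries $\varphi^*(v^{-\rho}\cdot B)$ to $v^{-\rho}\cdot B$. It is a power series in $t$ converging for $|t|\le(r/|\varpi|)^h$. Its conjugate by the constant $\varpi^\rho$ is a Frobenius structure on $\operatorname{Ai}^{Z,E}$, with the same Newton points.

At $t=[a]$, the element $b\,\Phi\,n^{-1}$ lies in $G(\mO)$ and reduces into $T(k)n^{-1}$. The dominant conjugate of $\ord(\varpi)(1-p)\rho$ is $\rho/(h+1)$. By Lemma \ref{newton} we have $\nu_a\le\rho/(h+1)$, with equality if and only if $n\in T$. This happens if and only if $p\equiv1\pmod{h+1}$.

\subsection{Independence of the Frobenius structure}\label{independence}
Let $\nabla$ be either of the connections (\ref{theta}), (\ref{airy}).

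\begin{lemma}\label{H0}
The adjoint connection of $\nabla$ has no nonzero horizontal section over $R^\dagger$.
\end{lemma}
\begin{proof}
A horizontal section is determined by its value at $t=1$, so these sections form a finite-dimensional space. View them as equivariant solutions $f$ of $\delta f+[B,f]=0$. They all converge on $1\le|u|<c$ for some $c>1$. Put $r'=r/|\varpi|$, and let $A$ be the Frobenius matrix constructed above, written in the gauge of $B$. It converges, with its inverse, for $1\le|u|\le r'$. As $\Ad(A)\varphi(f)$ is again horizontal, $\varphi(f)$ converges for $1\le|u|<\min(c,r')$. So we may replace $c$ by $\min(c,r')^p$. After finitely many steps $c>r'$, and $f\in\fg(\mA)$.

The equivariant loop $L_-$, or $L_-v^\rho b^{-1}v^{-\rho}$ in the Airy case, lies in $G(\mA)$ and takes $B$ to $Q$. We may therefore assume that $\delta f+[Q,f]=0$. The $\fs$-component of $f$ is constant and equivariant, so it lies in $\fs\cap\fg_0=0$.

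The component along a root $\alpha$ of $S$ satisfies $\delta f_\alpha=qf_\alpha$, where $q=-\alpha(Q)\in\mO[v]$ has norm $r^d$. Then $(\delta^p-\delta)f_\alpha=q'f_\alpha$ with $q'\in\mO[v]$. By Jacobson's formula,
\[q'\equiv q^p+\delta^{p-1}q-q\equiv q^p\pmod p,\]
because $q$ involves only the powers $v^i$ with $1\le i\le d<p$. So $\|q'\|=r^{pd}>|p|$. But $\delta^p-\delta$ has operator norm at most $|p|$ on $\mA$. Hence $f_\alpha=0$.
\end{proof}

The horizontal endomorphisms of $\fg\otimes R^\dagger$ form a finite-dimensional $K$-algebra. The invertible ones that preserve the bracket are the $K$-points of an algebraic group. Its Lie algebra consists of the horizontal derivations, and vanishes by Lemma \ref{H0}. So $\nabla$ has only finitely many automorphisms over $R^\dagger$.

Let $F$ be the $\varphi$-linear operator given by our Frobenius structure, and $F'$ the $\varphi^e$-linear operator given by any other. For each $j\geq1$ we have $F'^j=g_jF^{ej}$, with $g_j$ an automorphism of $\nabla$. Choose $i<j$ with $g_i=g_j$. Then $F'^j=F'^iF^{e(j-i)}$, so $F'^{j-i}=F^{e(j-i)}$. Thus $F$ and $F'$ have the same Newton points. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

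\section{Examples}\label{examples}
The gradings below are taken from the tables of \cite{RLYG}. In each case the vector $X$ is assumed stable modulo $p$.

\subsection{Type $G_2$}
Take $m=3$, and let $\lambda$ have value $1$ on the long simple root and $0$ on the short one. Then $s_0=1$. For $p\ge17$, the slopes of $\nabla^X$ in the $7$-dimensional representation are
\[-1,\ -1,\ 0,\ 0,\ 0,\ 1,\ 1\]
at every point. The bound $\rho$ would allow slopes between $-3$ and $3$.

\subsection{Type $E_8$}
Take $m=6$, and let $\lambda$ be the fundamental coweight at the node with label $5$. For $p\ge31$, the slopes of $\nabla^X$ in the adjoint representation are $-5,\dots,5$ at every point, with multiplicities
\[4,\ 10,\ 20,\ 30,\ 40,\ 40,\ 40,\ 30,\ 20,\ 10,\ 4.\]
For the Airy connections of $E_8$ we have $h+1=31$. If $p\equiv1\pmod{31}$, then $p\ge311$ and Theorem \ref{thm2} applies. At every point the adjoint slopes are the numbers $\operatorname{ht}(\alpha)/31$, for the $240$ roots $\alpha$, together with eight zeros.

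\subsection{Type $A$}
Let $G=\mathrm{PGL}_2$ and $m=2$. The admissible exponents are $y=(1-\frac{2j}{p-1})\rho$ with $0\le j\le p-1$. By Theorem \ref{thm1} the two slopes differ by $|1-\frac{2j}{p-1}|$. This agrees with the classical slopes $\frac j{p-1}$ and $1-\frac j{p-1}$ of twisted Kloosterman sums.

For $G=\mathrm{PGL}_n$, the consecutive entries of $\rho/(n+1)$ differ by $\frac1{n+1}$. So Theorem \ref{thm2} agrees, up to a central shift, with the rule for polynomial exponential sums recalled in the introduction.

\end{document}
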